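\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Ramp and plateau from an arbitrary initial condition]{Ramp and plateau for Dyson Brownian motion on $U(N)$ from an arbitrary initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester, Kieburg, Li and Zhang computed the limit of the spectral form factor $S_N(k;t)$ for Brownian motion on $U(N)$ started at the identity, with $k/N$ and $t$ fixed. We treat every initial matrix and all $N,k,t$. The form factor is evaluated exactly in terms of the Taylor coefficients of a Blaschke product. From this we prove the Br\'ezin--Hikami prediction $S_N\approx\frac1{2\pi}\int\min(k,N\rho_t(x))\,\mathrm dx$, where $\rho_t$ is the global density. From the identity the error is bounded by an absolute constant. From any initial matrix it is $O(\min(k,N)\kappa^{-1}\log(2+\kappa))$ with $\kappa=k^2t/N$, and examples show that this rate is attained, logarithm included. We also prove that $\Tr U_t^k$ is asymptotically Gaussian whenever its variance diverges.
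\end{abstract}

\maketitle

\section{Introduction}
\subsection{Aim of the paper}
Dyson Brownian motion on $U(N)$ \cite{Dy62} is the solution of
\[
\mathrm dU_t=iU_t\dd\mathsf H_t-\tfrac12U_t\dd t,
\]
where $\mathsf H_t$ is a Hermitian Brownian motion with entries of variance $t/N$. It relaxes to Haar measure, under which $\Tr U^k$ has variance $\min(k,N)$: a ramp followed by a plateau. Forrester, Kieburg, Li and Zhang \cite{FKLZ} found how this shape is deformed at finite time when $U_0=I$. Their main theorem \cite[Th.~1.6]{FKLZ} gives the limit of $N^{-1}$ times the variance, for $k/N$ and $t$ fixed, as an explicit integral. Its proof rests on Jacobi polynomials particular to the identity, and gives no rate. Other initial conditions are raised as a question in \cite[Remark 1.1]{FKLZ}.

We remove the restrictions on $U_0$, $k$ and $t$, bound the error sharply, and pass from the variance to the limiting distribution.

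The closest other work known to us is as follows. The whole ramp and plateau have been computed for the Gaussian and Laguerre unitary ensembles \cite{BH97,Fo21}, while for Wigner matrices \cite{CES21} reaches wavenumbers $k\ll N^{5/11}$. For unitary Brownian motion from the identity, there is a central limit theorem for fixed test functions \cite{LM10}, a proof of eigenvalue rigidity \cite{AL22}, and a hierarchy of differential equations for the form factors \cite{KRS24}. Correlation functions for other initial conditions go back to \cite{PS91}.

\subsection{The statistical quantities}
Let $U_0$ be any fixed element of $U(N)$, with eigenvalues $a_j=e^{i\theta_j}$ and empirical measure $\nu_N$. Write $\langle\cdot\rangle$ for the average over the motion. For an integer $k\ge1$ and $t>0$ put
\[
Z_k=\Tr U_t^k,\qquad S_N(k;t)=\langle|Z_k|^2\rangle-|\langle Z_k\rangle|^2 .
\]
The second quantity is the spectral form factor. Throughout,
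\[
q=e^{-t/2N},\qquad \eta=\frac{kt}{2N},\qquad r=q^k=e^{-\eta},\qquad \kappa=\frac{k^2t}{N}=2k\eta .
\]
The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, are absolute unless a dependence is indicated.

For a probability measure $\nu$ on the circle, let $\rho_t^\nu$ be the density, relative to $\mathrm dx/2\pi$, of the free multiplicative convolution of $\nu$ with the law of free unitary Brownian motion at time $t$ \cite{Bi97,Zh15}. This is the global eigenvalue density reached from $\nu$.

\subsection{Heuristics of the ramp and plateau}
Br\'ezin and Hikami \cite{BH97} argued that each small part of the spectrum should contribute the form factor of the sine process at the local density; see \cite[\S1.3]{FKLZ} for the unitary case. This predicts that $S_N$ is close to
\begin{equation}\label{Sigma}
\Sigma_N(k;t):=\frac1{2\pi}\int_{-\pi}^{\pi}\min\big(k,N\rho_t^{\nu_N}(x)\big)\dd x .
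\end{equation}
The argument presupposes local equilibrium, which need not hold on the scale $1/k$ in a sparsely populated region. In time $t$ an isolated eigenvalue diffuses a distance $\sqrt{t/N}$, which is $\sqrt\kappa$ in units of $1/k$. This suggests that $\kappa$ governs the accuracy of (\ref{Sigma}) in the worst case.

\subsection{Plan of the paper and main results}
Section \ref{S2} gives an exact evaluation. Introduce the Blaschke product
\begin{equation}\label{B}
B(w)=\prod_{j=1}^N\frac{r-\bar a_jw}{1-r\bar a_jw}=\sum_{j\ge0}b_jw^j .
\end{equation}
It is unimodular on $|w|=1$ with winding number $N$, so $\sum|b_j|^2=1$ and $\sum j|b_j|^2=N$.

\begin{theorem}\label{T1}
For all $N,k,t$ and $U_0$,
\[
S_N(k;t)=\sum_{j\ge0}\min(j,k)\,|b_j|^2,\qquad \langle Z_k\rangle=-\frac{\bar b_k}{2\sinh\eta}.
\]
In particular $S_N\le\min(k,N)$ and $|\langle Z_k\rangle|\le N/(kt)$.
\end{theorem}

So the form factor is always an average of Haar form factors, over a random matrix size with mean $N$. Sections \ref{S3}--\ref{S5} use this to prove our main result.

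\begin{theorem}\label{T2}
Let $n_0$ be the number of distinct eigenvalues of $U_0$. For all $N,k,t$ and $U_0$,
\begin{align}
|S_N(k;t)-\Sigma_N(k;t)|&\le C\,n_0,\label{main1}\\
|S_N(k;t)-\Sigma_N(k;t)|&\le C\min(k,N)\,\frac{\log(2+\kappa)}{\kappa}.\label{main2}
\end{align}
If $t$ stays in a compact subset of $(0,\infty)$ and $k/N$ in a compact subset of $(0,\infty)\setminus\{1\}$, then $|S_N-\Sigma_N|$ is bounded by a constant depending only on these sets.
\end{theorem}

For $U_0=I$, (\ref{main1}) gives $S_N=\Sigma_N+O(1)$ with no restriction on the parameters. We will see that $\Sigma_N\ge\min(k,N)/(1+2t^{-1/2})$. Hence at fixed $t$, (\ref{main2}) gives $S_N/\Sigma_N\to1$ uniformly in $U_0$ as soon as $k/\sqrt N\to\infty$.

\begin{coro}\label{C1}
Fix $t>0$, and let $N\to\infty$ with $k/N\to\mu\in(0,\infty)$ and $\nu_N\to\nu$ weakly. Then
\[
\lim\frac{S_N(k;t)}N=\lim\frac{\langle|Z_k|^2\rangle}N=\frac1{2\pi}\int_{-\pi}^\pi\min\big(\mu,\rho^\nu_t(x)\big)\dd x .
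\]
\end{coro}

The case $U_0=I$ is \cite[Th.~1.6]{FKLZ}, whose integral thereby acquires the elementary form (\ref{closed}). The next result shows that (\ref{main2}) is sharp.

\begin{theorem}\label{T3}
There are absolute constants $c,t_0,\kappa_0>0$ with the following property. Let $0<\gamma<1$, $N\ge N_0(\gamma)$, $t\le t_0$ and $\kappa\ge\kappa_0$, and suppose that $k\le N^{1-\gamma}$ or $k=N$. Then some $U_0$ has
\[
S_N(k;t)-\Sigma_N(k;t)\ge c\,k\,\frac{\log\kappa}{\kappa}.
\]
\end{theorem}

Thus the threshold $k\gg\sqrt N$ cannot be lowered. Also, at fixed $t\le t_0$, the worst error has order exactly $\log N$ at $k=N$, although it is bounded when $k/N\to\mu\in(0,\infty)\setminus\{1\}$. We do not determine the order of the worst error for every combination of $N,k,t$.

Section \ref{S6} concerns the distribution of $Z_k$.

\begin{theorem}\label{T4}
Consider any sequence of parameters $(N,k,t,U_0)$. Then $S_N\to\infty$ if and only if $\min(N,k,k^2t)\to\infty$. In that case every subsequential limit in law of $(Z_k-\langle Z_k\rangle)/\sqrt{S_N}$ is a Gaussian vector in $\mathbb C=\mathbb R^2$.

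If $t$ is fixed, $N\to\infty$ and $k/\sqrt N\to\infty$, then $(Z_k-\langle Z_k\rangle)/\sqrt{\Sigma_N}$ converges to a standard complex Gaussian. If moreover $k/N^{2/3}\to\infty$, then $|Z_k|^2/\Sigma_N$ converges to an exponential variable of mean one.
\end{theorem}

In particular, at fixed $t$ and for every initial condition, the slope is negligible against the ramp once $k\gg N^{2/3}$.

\section{Exact evaluation of the moments and the form factor}\label{S2}
\subsection{A determinant formula}
Let $p(z)=\prod_j(z-a_j)$ and $\mathcal V=\{f/p: f\in\mathbb C[z,z^{-1}]\}$. Partial fractions give
\[
\mathcal V=z^{-1}\mathbb C[z^{-1}]\oplus\mathcal R\oplus\mathbb C[z],\qquad \mathcal R=\{f/p:f\in\mathbb C[z],\ \deg f<N\}.
\]
Denote the three projections by $P^-,\Pi,P^+$. Put $e(n)=(n-(N-1)/2)^2$ and $Qz^n=q^{e(n)}z^n$. For $c\in\mathbb Z$ define $W_c(f/p)=(Qz^cQ^{-1}f)/p$. Then $W_cW_{c'}=W_{c+c'}$ and
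\begin{equation}\label{W}
W_c\varphi(z)=q^{c(c-N+1)}z^c\,\frac{p(q^{2c}z)}{p(z)}\,\varphi(q^{2c}z).
\end{equation}
Such shifts of the initial eigenvalues underlie the contour integrals of \cite[\S2]{BH97} for Hermitian matrices with a source.

Let $M_c=\Pi W_c|_{\mathcal R}$. For $f=\sum\hat f(c)z^c$ with $\|f\|_A:=\sum|\hat f(c)|<\infty$, put $M(f)=\sum\hat f(c)M_c$. The sum converges because $M_c\to0$ as $|c|\to\infty$.

\begin{proposition}\label{Pdet}
If $z_1,\dots,z_N$ are the eigenvalues of $U_t$, then $\langle\prod_jf(z_j)\rangle=\det M(f)$.
\end{proposition}

\begin{proof}
By continuity, take the $a_j$ distinct and $f$ a Laurent polynomial. For distinct integers $n_j$, the function $\chi(U)=\det[z_i^{n_j}]/\det[z_i^{j-1}]$ is up to sign an irreducible character. Its Casimir eigenvalue gives the standard formula $\langle\chi(U_t)\rangle=\chi(U_0)\prod_jq^{e(n_j)-e(j-1)}$; see \cite{Le08} or \cite[\S4.2]{FKLZ}. Expanding $\prod f(z_i)=\det[f(z_i)z_i^{j-1}]/\det[z_i^{j-1}]$ by columns, we obtain
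\[
\Big\langle\prod_jf(z_j)\Big\rangle=\frac{\det[(QfQ^{-1}z^{j-1})(a_i)]}{\det[a_i^{j-1}]}.
\]
At the $a_i$, a Laurent polynomial agrees with its remainder modulo $p$. Hence the ratio is $\det M(f)$.
\end{proof}

Taking $f=(1+\alpha z^k)(1+\beta z^l)$ and comparing coefficients shows
\begin{equation}\label{cov}
\langle Z_k\rangle=\Tr M_k,\qquad\langle Z_kZ_l\rangle-\langle Z_k\rangle\langle Z_l\rangle=\Tr(M_{k+l}-M_lM_k).
\end{equation}

\subsection{The Hardy space structure}
We have $\ker P^-=\mathbb C[z]/p$ and $\ker P^+=z^{N-1}\mathbb C[z^{-1}]/p$. So for a sign $\epsilon=\pm$,
\begin{equation}\label{tri}
W_c\ker P^\epsilon\subset\ker P^\epsilon\quad(\epsilon c\le0),\qquad M_c=(1-P^\epsilon)W_c|_{\mathcal R}\quad(\epsilon c\ge0).
\end{equation}
For $c\ne0$ let $T_c\varphi(w)=q^{-c/2}\varphi(q^{-c}w)$, and let $\|\varphi\|_c$ be its norm in $L^2$ of the unit circle. Write $R_+$ and $R_-$ for the projections of $L^2$ onto the nonnegative and the negative Fourier modes. Then $T_cP^\epsilon=R_\epsilon T_c$ when $\epsilon c>0$.

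Put $F(w)=w^{-k}B(w)$. Since $r^{-N}p(rw)/p(w/r)=1/B(w)$, (\ref{W}) gives
\begin{equation}\label{iso}
T_kW_k=\bar F\,T_{-k},\qquad T_{-k}W_{-k}=F\,T_k .
\end{equation}
As $|F|=1$ and $k\ge1$ is arbitrary, $\|W_c\varphi\|_c=\|\varphi\|_{-c}$ for every $c\neq0$.

\subsection*{Proof of Theorem \ref{T1}}
By (\ref{tri}) and (\ref{iso}), on $\mathcal R$ we have
\[
T_{-k}M_{-k}M_k=R_+FR_-\bar F\,T_{-k}=\Gamma^*\Gamma\,T_{-k},
\]
where $\Gamma=R_-\bar F|_{H^2}$ is a Hankel operator. The space $T_{-k}\mathcal R$ consists of the functions $f(w)/\prod(1-r\bar a_jw)$ with $\deg f<N$, and so equals $H^2\ominus BH^2$. Also $\Gamma$ vanishes on $BH^2$, since $\bar FB=w^k$. Hence $\Tr M_{-k}M_k=\Tr\Gamma^*\Gamma=\sum_{n\ge1}n|b_{k+n}|^2$. Now (\ref{cov}) gives
\[
S_N=N-\sum_j(j-k)_+|b_j|^2=\sum_j\min(j,k)|b_j|^2 .
\]

For the mean, take the $a_j$ distinct and use the basis $1/(z-a_j)$ of $\mathcal R$. The $j$th diagonal entry of $M_k$ is the residue of $W_k[1/(z-a_j)]$ at $a_j$. Summing,
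\[
\Tr M_k=\frac{r^{k-N+1}}{r^2-1}\oint_{|z|=1/r}z^k\frac{p(r^2z)}{p(z)}\frac{\mathrm dz}{2\pi iz}=\frac r{r^2-1}\oint_{|w|=1}w^k\,\overline{B(w)}\,\frac{\mathrm dw}{2\pi iw},
\]
which is the stated formula.\hfill$\square$

\begin{remark}$ $\\
1.~If $k$ is fixed and $\nu_N\to\nu$, then $B(w)\to\exp(-\frac{kt}2\int\frac{a+w}{a-w}\dd\nu(a))$. This determines the limit of $S_N=k-\sum_{j<k}(k-j)|b_j|^2$. For $\nu=\delta_1$ one has $b_j\to e^{-kt/2}L_j^{(-1)}(kt)$, which recovers \cite[Th.~1.5]{FKLZ}.\\
2.~If $U_0$ is random and independent of the motion, the form factor exceeds the average of the conditional form factors by the variance of the conditional mean. By Theorem \ref{T1} this is at most $(N/kt)^2$. So Theorem \ref{T2} extends to random initial conditions with this additional error.
\end{remark}

\section{The global density and the initial spectrum}\label{S3}
Write the Poisson kernel as
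\begin{equation}\label{Poisson}
\mathcal P_\eta(x)=\frac{\sinh\eta}{\cosh\eta-\cos x}=\sum_{n\in\mathbb Z}e^{-\eta|n|+inx}=\sum_{n\in\mathbb Z}\frac{2\eta}{\eta^2+(x-2\pi n)^2}.
\end{equation}
For a probability measure $\nu$ and $\Im\zeta>0$ put
\[
H(\zeta)=\int\frac{a+e^{i\zeta}}{a-e^{i\zeta}}\dd\nu(a),\qquad\omega(\zeta)=\zeta-\frac{it}2H(\zeta).
\]
Then $\Re H(u+iy)=(\mathcal P_y*\nu)(u)$. By (\ref{Poisson}), $y^{-1}\Re H(u+iy)$ has negative derivative in $y$. Define $v(u)=\inf\{y>0:\Re H(u+iy)<2y/t\}$; this is smooth where it is positive.

We use Zhong's description of the density \cite[\S3]{Zh15}, the multiplicative analogue of a theorem of Biane \cite{Bi97b}. It says that $v$ is continuous, that $u\mapsto\omega(u+iv(u))$ is real and induces an orientation preserving homeomorphism of the circle, and that
\begin{equation}\label{Zhong}
\rho^\nu_t\big(\omega(u+iv(u))\big)=2v(u)/t .
\end{equation}
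Where $v>0$ we have $2v/t=\Re H\le1+2/v$. Hence $\rho_t^\nu\le1+2t^{-1/2}$, which gives the lower bound on $\Sigma_N$ stated after Theorem \ref{T2}.

\begin{proposition}\label{Plevel}
For $\mu>0$ and $\eta=\mu t/2$,
\[
\int_{-\pi}^\pi\min(\mu,\rho_t^\nu)\dd x=\int_{-\pi}^\pi\min(\mu,\mathcal P_\eta*\nu)\dd x.
\]
\end{proposition}

\begin{proof}
Both densities have mean one, so it suffices to compare the integrals of their excess over $\mu$. By monotonicity, $v(u)>\eta$ exactly when $\Re H(u+i\eta)>\mu$. If this holds for all $u$, both sides equal $2\pi\mu$. Otherwise let $(\alpha,\beta)$ be a component of $\{v>\eta\}$. By (\ref{Zhong}), its contribution to $\int(\rho^\nu_t-\mu)_+$ is $\frac2t\Im\int(\zeta-i\eta)\dd\omega(\zeta)$, taken along the graph of $v$. Deform the graph to the segment from $\alpha+i\eta$ to $\beta+i\eta$. On the segment $\Im\omega=\frac t2(\mu-\Re H)$, which vanishes at both ends. Integrating by parts, the contribution is
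\[
\frac2t\int_\alpha^\beta u\dd\Im\omega(u+i\eta)=\int_\alpha^\beta\big(\Re H(u+i\eta)-\mu\big)\dd u .\qedhere
\]
\end{proof}

For a smooth function $F=e^{i\phi}$ on $\T=\mathbb R/2\pi\mathbb Z$, with $\phi$ real, define
\[
\mathcal D(F)=\sum_n|n|\,|\hat F(n)|^2,\qquad\mathcal E(F)=\mathcal D(F)-\frac1{2\pi}\int_\T|\phi'|\dd x .
\]
The function of Section \ref{S2} will now be written $F(x)=e^{-ikx}B(e^{ix})$. Its phase has derivative
\[
g=V-k,\qquad V(x)=\sum_{j=1}^N\mathcal P_\eta(x-\theta_j).
\]
Proposition \ref{Plevel} gives $\Sigma_N=\frac1{2\pi}\int\min(k,V)$. Using $2\min(j,k)=j+k-|j-k|$ here and in Theorem \ref{T1}, we arrive at
\begin{equation}\label{red}
S_N(k;t)-\Sigma_N(k;t)=-\tfrac12\,\mathcal E(F).
\end{equation}

\section{An estimate for unimodular functions}\label{S4}
The phase of $F$ can have many stationary points, and they can be degenerate. We need a bound on $\mathcal E(F)$ that is linear in their number. We obtain it from the flat metric $|\mathrm d\phi|$, whose geometry is classical \cite{St84}. Let $\zeta=x+iy$ be the coordinate on the cylinder $\mathbb C/2\pi\mathbb Z$.

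\begin{proposition}\label{Pflat}
Let $X$ be the closure of a bounded smooth domain of the cylinder containing $\T$. Let $F$ be nonconstant, holomorphic and zero free near $X$, with $|F|=1$ on $\T$. Put $g=-iF'/F$. Let $d$ be the number of zeros of $g$ in $X$, with multiplicity, and let $\Delta$ be the distance from $\T$ to $\partial X$ in the metric $|g||\mathrm d\zeta|$. If $\Delta\ge4$, then
\[
|\mathcal E(F)|\le CK,\qquad K:=d+e^{-\Delta}\int_\T|g|\dd x .
\]
\end{proposition}

\begin{proof}
Distances refer to the metric $|g||\mathrm d\zeta|$ on $X$, with area element $\mathrm dA=|g|^2\mathrm dx\,\mathrm dy$. Gradients, and integrals with no measure shown, are Euclidean. Let $\mathcal Z$ be the zero set of $g$. Away from $\mathcal Z$ the metric is flat, with local coordinate $\phi=-i\log F$. Put
\[
\sigma=\dist(\cdot,\T),\qquad\delta=\min\big(\dist(\cdot,\mathcal Z),\Delta-\sigma\big),\qquad X_0=\{\dist(\cdot,\mathcal Z)<\Delta-\sigma\}.
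\]
Then $|\nabla\sigma|,|\nabla\delta|\le|g|$ almost everywhere, and $\delta\le\dist(\cdot,\mathcal Z\cup\partial X)$.

\emph{Two geometric facts.} A point of $X_0$ is joined to a nearest zero by a shortest path. This path meets neither $\partial X$ nor another zero, so it is a straight segment. A zero of order $m$ is a cone point of angle $2\pi(m+1)\le4\pi m$. Polar coordinates about the zeros therefore give
\begin{equation}\label{area}
\int_{X_0}e^{-2\delta}\dd A\le4\pi d\int_0^\infty e^{-2s}s\dd s=\pi d .
\end{equation}

Next, from $x\in\T\setminus\mathcal Z$ draw into $y>0$ the perpendicular segment $\gamma_x$, on which $\phi(\gamma_x(s))=\phi(x)+is\operatorname{sgn}g(x)$. Continue it until it meets $\mathcal Z$ or $\partial X$. The segments are disjoint, because a point on one determines the path back to $\T$. On their union $\mathrm dA=|g(x)|\dd x\dd s$. Only finitely many end on $\mathcal Z$, and none reaches $\partial X$ before $s=\Delta$.

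If $y\ge0$ and $\sigma(\zeta)<\delta(\zeta)$, a shortest path from $\zeta$ to $\T$ avoids $\mathcal Z\cup\partial X$, so $\zeta=\gamma_x(\sigma(\zeta))$ for some $x$. Hence $\{y\ge0,\ \sigma<\delta\}$ is the disjoint union of two relatively open sets $U_\pm$, according to the sign of $g(x)$, and $|F|=e^{\mp\sigma}$ on $U_\pm$.

\emph{An extension of $F$.} On $y\ge0$ put $\chi=\min(1,(\delta-\sigma)_+)$ and $\chi_0=(1-\delta-\sigma)_+$, and
\[
G_+=F\chi\mathbf 1_{U_+},\qquad G_-=\bar F^{-1}\chi\mathbf 1_{U_-},\qquad G_0=\chi_0F/|F|.
\]
These are Lipschitz and vanish near $\partial X$; extend them by zero to the half cylinder. Since $\chi+\chi_0=1$ on $\T$, the sum $G=G_++G_-+G_0$ extends $F|_\T$.

The set $\{\chi_0>0\}$ lies in $X_0\cap\{\delta<1\}$. By (\ref{area}) it has area $O(d)$, and on it all three gradients are $O(|g|)$.

Both $|\bar\partial G_+|$ and $|\partial G_-|$ are at most $e^{-\sigma}|g|\mathbf 1_{\{0<\delta-\sigma<1\}}$. On the part of this set in $X_0$, use $e^{-2\sigma}\le e^2e^{-2\delta}$ and (\ref{area}). On the rest, $\delta=\Delta-\sigma$, so $\sigma>(\Delta-1)/2$, and we integrate along the $\gamma_x$. This gives
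\begin{equation}\label{dbar}
\int|\bar\partial G_+|^2+|\partial G_-|^2+|\nabla G_0|^2\le CK .
\end{equation}
Also $\int_\T|g|(1-\chi^2)\dd x=O(d)$. Indeed $\chi(x)<1$ forces $\dist(x,\mathcal Z)<1$. Then $\gamma_x((0,1))\subset X_0\cap\{\delta<2\}$, and this set has area $O(d)$.

\emph{The energy of the extension.} By Stokes' theorem,
\[
\int|\nabla G_+|^2=4\int|\bar\partial G_+|^2+\Im\int_\T\bar G_+\partial_xG_+\dd x=4\int|\bar\partial G_+|^2+\int_{\T\cap\{g>0\}}g\chi^2\dd x,
\]
and symmetrically for $G_-$. The functions $G_\pm$ live on disjoint sets, and the cross terms with $G_0$ are $O(d)$. Therefore $\int|\nabla G|^2=\int_\T|g|\dd x+O(K)$.

Let $u$ be the bounded harmonic extension of $F|_\T$, so that $\int|\nabla u|^2=2\pi\mathcal D(F)$. The difference $D=G-u$ vanishes on $\T$. Integration by parts gives
\[
\int|\nabla G|^2-\int|\nabla u|^2=\int|\nabla D|^2=\int\nabla G\cdot\nabla\bar D=\int4\,\bar\partial G_+\overline{\bar\partial D}+4\,\partial G_-\overline{\partial D}+\nabla G_0\cdot\nabla\bar D .
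\]
By (\ref{dbar}) and the Cauchy--Schwarz inequality, $\int|\nabla D|^2=O(K)$. The result follows.
\end{proof}

\begin{coro}\label{Can}
Let $F=e^{i\phi}$ be unimodular on $\T$. Suppose that $g=\phi'$ is holomorphic and bounded by $M\ge2$ in $|y|\le a$, where $a\ge1$. Then $|\mathcal E(F)|\le Ca^{-1}\log M$.
\end{coro}

\begin{proof}
Truncate the Fourier series of $g$ at degree $n=\lfloor4a^{-1}\log M\rfloor$, obtaining $g_n$. On $\T$ we have $|g-g_n|\le CMe^{-a(n+1)}\le CM^{-1}e^{-a/2}$. Let $F_n$ have phase derivative $g_n$ and $F_n(0)=F(0)$. It is periodic, since $g_n$ and $g$ have the same mean. Moreover
\[
|\mathcal D(F)-\mathcal D(F_n)|\le\|F-F_n\|_2\big(\|F'\|_2+\|F_n'\|_2\big)\le Ce^{-a/2},
\]
so $\mathcal E(F)=\mathcal E(F_n)+O(1/a)$. If $g_n=0$ then $\mathcal E(F_n)=0$. Otherwise apply Proposition \ref{Pflat} to $F_n$ with $X=\{|y|\le Y\}$ and let $Y\to\infty$. Then $d\le2n$ and $\Delta\to\infty$, so $|\mathcal E(F_n)|\le Cn$.
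\end{proof}

\section{The spectral form factor for large $N$}\label{S5}
By (\ref{red}), we must estimate $\mathcal E(F)$ for $F(\zeta)=e^{-ik\zeta}B(e^{i\zeta})$, with $g=V-k$.

\subsection{The bounds that count zeros}
As a rational function of $e^{i\zeta}$, $g$ has $2n_0$ simple poles and takes the value $-k$ at $0$ and $\infty$. It therefore has $2n_0$ zeros. Away from the poles, $F$ is holomorphic and zero free. Let $X$ be $\{|y|\le Y\}$ with discs of radius $1/Y$ about the poles removed. Then $\Delta\to\infty$ as $Y\to\infty$, and Proposition \ref{Pflat} gives (\ref{main1}).

Now let $t$ and $\mu=k/N$ lie in compact sets with $\mu\ne1$, and let $\eta_1$ be the least value of $\eta$. As $\nu$ ranges over all probability measures, the functions $f=\mathcal P_\eta*\nu-\mu$ form a compact family of holomorphic functions on $|y|<\eta_1$. None vanishes identically, since its mean is $1-\mu$. Take $X=\{|y|\le\eta_1/2\}$. By Hurwitz's theorem, the number of zeros of $f$ in $X$ is bounded over the family. The quantity $\int_0^{\eta_1/2}\min_x|f(x+iy)|\dd y$ is positive and continuous in $f$, so it is at least some $c_1>0$. As $g/N$ belongs to the family, $\Delta\ge c_1N$. Proposition \ref{Pflat} now gives the last assertion of Theorem \ref{T2}, bounded $N$ being trivial.

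\subsection{The uniform bound for $\eta\ge5$}
Both $S_N$ and $\Sigma_N$ lie in $[0,\min(k,N)]$. So in proving (\ref{main2}) we may assume that $\kappa\ge64$.

If $\eta\ge5$, then (\ref{Poisson}) gives $|V-N|\le N/4$ on $X=\{|y|\le\eta/2\}$. When $N/2\le k\le2N$, Corollary \ref{Can} gives $|\mathcal E(F)|\le C\eta^{-1}\log(4N)$, which implies (\ref{main2}). Otherwise put $m=\max(k,N)$. Then $|g|\ge m/4$ on $X$, so $d=0$ and $\Delta\ge m\eta/8\ge4$. Proposition \ref{Pflat} gives
\[
|\mathcal E(F)|\le Cme^{-m\eta/8}\le C/(m\eta)\le C\min(k,N)/\kappa .
\]

\subsection{The uniform bound for $\eta<5$}\label{Sloc}
Divide $\T$ into equal intervals $I$ of length $\ell=2\pi/\lceil200/\eta\rceil\asymp\eta$. From (\ref{Poisson}), for real $x$,
\[
|V'(x)|\le V(x)/\eta,\qquad|V(\zeta)|\le4V(x)\quad\text{if }|\zeta-x|\le\eta/2 .
\]
Hence $V$ varies by a factor of at most $1.1$ on the tripled interval $3I$, and $|V''|\le CV/\ell^2$.

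Fix a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Define
\[
A(\xi)=\frac1\pi\int\chi\Big(\frac h\ell\Big)\frac{1-\cos\xi h}{h^2}\dd h,\qquad A_\phi(x)=\frac1\pi\int\chi\Big(\frac h\ell\Big)\frac{1-\cos(\phi(x+h)-\phi(x))}{h^2}\dd h,
\]
and $R(x)=A_\phi(x)-A(g(x))$. We have $|\xi|=A(\xi)+\ell^{-1}\Theta(\ell\xi)$, where
\[
\Theta(s)=\frac1\pi\int(1-\chi(h))\frac{1-\cos sh}{h^2}\dd h .
\]
The function $\Theta$ is bounded, and integration by parts gives $|\Theta'(s)|\le C/|s|$. Therefore
\[
|\Theta(\ell(\xi-k))-\Theta(-\ell k)|\le C\min(1,\xi/k)\qquad(\xi\ge0).
\]
Average this over $\xi=j$ with weights $|b_j|^2$, and also over $\xi=V(x)$. In both cases the mean of $\xi$ is $N$. Parseval's formula gives $\sum_jA(j-k)|b_j|^2=\frac1{2\pi}\int A_\phi\dd x$, and so
\begin{equation}\label{loc}
\mathcal E(F)=\frac1{2\pi}\int_\T R\dd x+O\big(\eta^{-1}\min(1,N/k)\big).
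\end{equation}

\begin{proposition}\label{Pbox}
For each interval $I$, with $V_I$ the value of $V$ at its centre,
\[
\Big|\int_IR\dd x\Big|\le C\min(1,V_I/k)\log\kappa .
\]
\end{proposition}

\begin{proof}
Suppose first that $V_I\notin[k/2,2k]$, and let $x\in I$. Put $m=\max(k,V_I)$ and
\[
\varepsilon(h)=\phi(x+h)-\phi(x)-g(x)h,\qquad\psi_s(h)=g(x)h+s\varepsilon(h).
\]
Then
\[
R(x)=\frac1\pi\int_0^1\!\!\int a(h)\sin\psi_s(h)\dd h\dd s,\qquad a(h)=\chi(h/\ell)\,\varepsilon(h)/h^2 .
\]
For $|h|\le\ell$ we have $|a|+|\psi_s''|\le CV_I/\ell$, $|a'|\le CV_I/\ell^2$ and $|\psi_s'|\ge cm$. One integration by parts gives $|R(x)|\le CV_I/(m\ell)$, as required.

Now suppose that $k/2\le V_I\le2k$. On $3I\times3I$,
\[
J(x,x'):=\frac{|F(x)-F(x')|^2}{(x-x')^2}\le C\min\big(k^2,(x-x')^{-2}\big).
\]
Pairs with $x\in I$, $x'\in3I\setminus I$ contribute $O(\log\kappa)$ to the integral of $J$. Pairs with $|x-x'|\ge\ell/2$ contribute $O(1)$. Thus
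\begin{equation}\label{box}
\int_IR\dd x=\frac1{2\pi}\iint_{I\times I}J-\int_I|g|\dd x+O(\log\kappa).
\end{equation}
Let $x_I$ be the centre of $I$, and put $f(\theta)=F(x_I+\frac\ell2\cos\theta)$. The derivative of the phase of $f$ is holomorphic and $O(\kappa)$ in $|\Im\theta|\le1$. By Corollary \ref{Can},
\[
\mathcal D(f)=\frac1\pi\int_I|g|\dd x+O(\log\kappa).
\]
On the other hand we have the identities
\[
\mathcal D(f)=\frac1{4\pi^2}\iint_{\T^2}\frac{|f(\theta)-f(\theta')|^2}{4\sin^2\frac{\theta-\theta'}2},\qquad\frac{\sin\theta\sin\theta'}{(\cos\theta-\cos\theta')^2}=\frac1{4\sin^2\frac{\theta-\theta'}2}-\frac1{4\sin^2\frac{\theta+\theta'}2}.
\]
As $f$ is even, they give
\[
\mathcal D(f)=\frac1{2\pi^2}\iint_{I\times I}J+\frac1{\pi^2}\iint_{[0,\pi]^2}\frac{|f(\theta)-f(\theta')|^2}{4\sin^2\frac{\theta+\theta'}2}.
\]
The last integral is $O(\log\kappa)$, because $|f(\theta)-f(\theta')|\le\min(2,C\kappa|\theta-\theta'|)$. Comparing the two expressions for $\mathcal D(f)$ shows that (\ref{box}) is $O(\log\kappa)$.
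\end{proof}

Since $V$ has mean $N$, we have $\sum_I\min(1,V_I/k)\le C\eta^{-1}\min(1,N/k)$. Also $\eta^{-1}\min(1,N/k)=2\min(k,N)/\kappa$. So (\ref{loc}) and Proposition \ref{Pbox} give (\ref{main2}), and Theorem \ref{T2} is proved.\hfill$\square$

\subsection*{Proof of Corollary \ref{C1}}
The function $V/N$ converges uniformly to $\mathcal P_{\mu t/2}*\nu$. Apply (\ref{main2}), Proposition \ref{Plevel} and the bound $|\langle Z_k\rangle|\le N/(kt)$.\hfill$\square$

\begin{remark}$ $\\
1.~For $\nu=\delta_1$, Proposition \ref{Plevel} makes the limit elementary. Put $\eta=\mu t/2$ and $t^*=\frac2\mu\log|\frac{1+\mu}{1-\mu}|$. For $t\ge t^*$ the limit is $\min(\mu,1)$. For $t<t^*$ it is
\begin{equation}\label{closed}
1+\frac{\mu u_*}\pi-\frac2\pi\arctan\Big(\coth\frac\eta2\,\tan\frac{u_*}2\Big),\qquad u_*=\arccos\Big(\cosh\eta-\frac{\sinh\eta}\mu\Big).
\end{equation}
2.~The bound (\ref{main1}) is attained. Let $U_0$ have each $n_0$th root of unity with multiplicity $N/n_0$, and take $k=n_0$, $t=5/n_0$. Then $b_j=0$ unless $n_0\mid j$, so $S_N=n_0(1-|b_0|^2)=n_0(1-e^{-5})$. But $V\ge N\tanh(5n_0/4N)>k$ for large $N$, so $\Sigma_N=n_0$.
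\end{remark}

\subsection{Sharpness --- proof of Theorem \ref{T3}}
We arrange that $V$ oscillates about $k$ on most of the circle, so rapidly that the phase stays small. Small constants $\epsilon$, $\delta$, $t_0$ and a large constant $\kappa_0$ will be chosen in that order. Note that $\eta\le t_0/2$.

Let $\beta\ge0$ be smooth, of mean one, and supported in $[-\delta,\delta]$. Put $n=\lceil(4\eta)^{-1}\log\kappa\rceil$ and
\[
\tilde\beta(x)=\sum_{|m|\le1/\eta}e^{\eta|m|}\hat\beta(m)e^{imx},\qquad f=k+(N-k)\tilde\beta+\epsilon ne^{n\eta}\cos nx .
\]
We have $|\tilde\beta-\beta|\le C_\delta\eta$, so $(N-k)\tilde\beta\ge-C_\delta kt\ge-k/2$ for $t_0$ small. Also $\epsilon ne^{n\eta}\le Ck\kappa^{-3/4}\log\kappa\le k/2$ for $\kappa_0$ large. Thus $f\ge0$, and its mean is $N$.

Choose the initial angles by $\frac1{2\pi}\int_{-\pi}^{\theta_j}f=j$. Their counting function is within $1$ of $\frac1{2\pi}\int_{-\pi}^xf$, and $\int|\mathcal P_\eta'|\le2\pi/\eta$. Hence $V=\mathcal P_\eta*f+O(1/\eta)$, where the convolution is taken with respect to $\mathrm dx/2\pi$.

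Now $\mathcal P_\eta*\tilde\beta-\beta$ is smaller than any power of $\eta$. Either $k=N$ or $\eta\le N^{-\gamma}$, so $(N-k)|\mathcal P_\eta*\tilde\beta-\beta|\le1$ for $N\ge N_0(\gamma)$. Consequently
\[
g(x)=\epsilon n\cos nx+O(1/\eta)\qquad(\delta\le|x|\le\pi).
\]
For $x$ at distance at least $\ell$ from $[-\delta,\delta]$ and $|h|\le\ell$, it follows that
\[
|\phi(x+h)-\phi(x)|\le\epsilon\min(n|h|,2)+C|h|/\eta .
\]
Using $1-\cos s\le s^2/2$ we obtain $A_\phi(x)\le C\epsilon^2n+C/\eta$. On the other hand $A(g(x))\ge\epsilon n|\cos nx|-C/\eta$.

Fix $\epsilon$ small. The intervals $I$ at distance at least $\ell$ from $[-\delta,\delta]$ then contribute at most $-cn+C/\eta$ to $\int R$, with $c$ independent of $\delta\le1$. By Proposition \ref{Pbox}, the remaining intervals contribute $O((\delta+\eta)n)$. Take $\delta$ and then $t_0$ small, and $\kappa_0$ large. Then (\ref{loc}) gives $\mathcal E(F)\le-cn$, and (\ref{red}) completes the proof.\hfill$\square$

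\section{Gaussian fluctuations}\label{S6}
We use the method of cumulants, as in \cite{So00,BD17}. The difficulty here is that $\Pi$ is not an orthogonal projection, so the $M_c$ are not compressions of unitary operators in any evident inner product. The next bound serves as a substitute.

\subsection{Products of the matrices $M_c$}
\begin{proposition}\label{Pjsr}
Fix a norm on $\mathcal R$. There is a constant $K$, depending on this norm and on $N,t,U_0$, such that $\|M_{k_1}\cdots M_{k_l}\|\le K16^l$ for all $l$ and all integers $k_1,\dots,k_l$.
\end{proposition}

\begin{proof}
On a circle where $\psi$ has Laurent coefficients $\psi_n$, we have $\|\psi\|_c^2=\sum|\psi_n|^2q^{-c(2n+1)}$. So if $\epsilon c>0$ and $c'\ne0$,
\begin{equation}\label{mono}
\|P^\epsilon\psi\|_{c'}\le\|\psi\|_c\quad(\epsilon c'\le\epsilon c),\qquad\|(1-P^\epsilon)\psi\|_{c'}\le\|\psi\|_c\quad(\epsilon c'\ge\epsilon c).
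\end{equation}

Fix $\varphi\in\mathcal R$. A \emph{word} of length $n$ is an expression $\pi_1W_{c_1}\cdots\pi_nW_{c_n}\varphi$, where $\pi_i\in\{P^{\epsilon_i},1-P^{\epsilon_i}\}$ for signs $\epsilon_i$, and $\pi_1=P^+$. Call position $i$ \emph{regular} if $\epsilon_ic_i>0$ and, when $i\ge2$,
\[
\pi_i=P^{\epsilon_i}\ \text{ if }\epsilon_i(c_{i-1}+c_i)\ge0,\qquad\pi_i=1-P^{\epsilon_i}\ \text{ otherwise}.
\]
Suppose every position is regular. Then (\ref{iso}) and (\ref{mono}) give $\|\pi_iW_{c_i}\psi\|_{-c_{i-1}}\le\|\psi\|_{-c_i}$ for $i\ge2$, and $\|\pi_1W_{c_1}\psi\|_1\le\|\psi\|_{-c_1}$. So the $\|\cdot\|_1$ norm of the word is at most $\|\varphi\|_{-c_n}\le\max(\|\varphi\|_1,\|\varphi\|_{-1})$.

We now reduce an arbitrary word to regular ones. For $j\geq2$, \emph{deleting} $\pi_j$ means replacing $W_{c_{j-1}}\pi_jW_{c_j}$ by $W_{c_{j-1}+c_j}$. This shortens the word and can affect the regularity of only the two neighbouring positions. Let position $i$ be irregular. There are three cases.
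\begin{enumerate}
\item[(a)] $\epsilon_ic_i>0$. Then $i\geq2$ and $\pi_i=1-\pi_i'$, with $\pi_i'$ the regular choice. The word is the difference of a word with $\pi_i$ deleted and a word with one fewer irregular position.
\item[(b)] $\epsilon_ic_i\le0$ and $\pi_i=P^{\epsilon_i}$. By (\ref{tri}), $\pi_iW_{c_i}$ vanishes on $\ker P^{\epsilon_i}$. This kernel contains $\varphi$, and it contains the range of either $\pi_{i+1}$ or $1-\pi_{i+1}$. So the word is zero, or equals the word with $\pi_{i+1}$ deleted.
\item[(c)] $\epsilon_ic_i\le0$ and $\pi_i=1-P^{\epsilon_i}$. Then $i\ge2$. The word is the difference of a word with $\pi_i$ deleted and a word to which (b) applies.
\end{enumerate}
In each case we obtain at most two words, and for each of them $3\times(\text{length})+\#\{\text{irregular positions}\}$ has decreased. This quantity is initially at most $4n$. So a word of length $n$ is a signed sum of at most $16^n$ regular words.

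By (\ref{tri}), $P^+W_NM_{k_1}\cdots M_{k_l}\varphi$ is a word of length $l+1$. Finally, $P^+W_N$ is injective on $\mathcal R$, since the numerator of $W_N(f/p)$ has degree at least $N$ when $f\neq0$. Thus $\|P^+W_N\,\cdot\,\|_1$ is a norm on $\mathcal R$, and all norms on $\mathcal R$ are equivalent.
\end{proof}

\subsection{Cumulants and variance}
Put $\Lambda=\min(N,k,k^2t)$.

\begin{proposition}\label{Pcum}
Let $\alpha\in\mathbb R$ and $Y=\Re(e^{i\alpha}Z_k)$. For $m\ge2$, the $m$th cumulant of $Y$ is at most $C_m\Lambda$ in modulus. Moreover
\begin{equation}\label{size}
c\min(\Lambda,\sqrt\Lambda)\le S_N\le\Lambda,\qquad|\langle Z_k^2\rangle-\langle Z_k\rangle^2|\le1/\eta .
\end{equation}
\end{proposition}

\begin{proof}
Let $f=\frac12(e^{i\alpha}z^k+e^{-i\alpha}z^{-k})$, so that $\|f\|_A=1$ and $\langle e^{\lambda Y}\rangle=\det M(e^{\lambda f})$. The $m$th cumulant is $\Tr L_m$, where $\log M(e^{\lambda f})=\sum_mL_m\lambda^m/m!$ for small $\lambda$. Here $L_m$ is a noncommutative polynomial in $M(f),\dots,M(f^m)$ with universal coefficients. Applying Proposition \ref{Pjsr} to its powers shows that its spectral radius is at most $C_m$.

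For $m\ge2$ this polynomial vanishes if each $M(f^j)$ is replaced by $M(f)^j$. The operators $(1-\Pi)W_{\pm k}\Pi$ have rank at most $k$, so $M(f^j)-M(f)^j$ has rank at most $2jk$. Thus $L_m$ has rank at most $C_m\min(k,N)$, and $|\Tr L_m|\le C_m\min(k,N)$.

For the bound $C_mk^2t$ we use a zero free disc, in the manner of \cite{LPRS}. If $|\lambda|\le1/17$ then $\|e^{\lambda f}-1\|_A<1/16$. By Proposition \ref{Pjsr}, $M(e^{\lambda f}-1)$ has spectral radius less than one, so $\langle e^{\lambda Y}\rangle\ne0$.

As a function on $U(N)$, $Y$ is $k\sqrt N$-Lipschitz for the Hilbert--Schmidt metric. By invariance of the metric, so is its conditional expectation given $U_s$. The martingale formed by these conditional expectations therefore has quadratic variation at most $k^2t$. It follows that
\[
\Re\log\langle e^{\lambda(Y-\langle Y\rangle)}\rangle\le\tfrac12(\Re\lambda)^2k^2t .
\]
The Borel--Carath\'eodory inequality on $|\lambda|\le1/17$ now bounds the $m$th cumulant by $C_mk^2t$.

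We turn to (\ref{size}). Theorem \ref{T1} gives $S_N\le\min(k,N)$ and $S_N\le k(1-|b_0|^2)=k(1-e^{-kt})\le k^2t$. For the lower bound put $s=e^{-1/k}$, so that $\min(j,k)\ge\frac k2(1-s^{2j})$. We have
\[
|B(se^{ix})|^2=\prod_j\big(1-\varepsilon(x-\theta_j)\big)\le\frac1N\sum_je^{-N\varepsilon(x-\theta_j)},\qquad\varepsilon(x)=\frac{(1-r^2)(1-s^2)}{|1-rse^{ix}|^2},
\]
by the inequality of the means. Hence $S_N\ge ck\int_{-\pi}^\pi\min(1,N\varepsilon(x))\dd x$. If $\eta\ge1$, then $\varepsilon\ge c/k$ and $S_N\ge c\min(k,N)$. If $\eta\le1$, then $N\varepsilon(x)\ge ct/(x^2+y^2)$ with $y=\eta+1/k$. Integrating over $|x|\le\min(2,\max(y,\sqrt t))$ gives
\[
S_N\ge ck\min(1,\sqrt t,t/y)\ge c\min(k,k\sqrt t,k^2t,N).
\]

Finally, by (\ref{cov}) and (\ref{tri}),
\[
\langle Z_k^2\rangle-\langle Z_k\rangle^2=\Tr(\Pi W_kP^+W_k\Pi)=\Tr(P^+W_k\Pi W_kP^+).
\]
On $\mathbb C[z]$ the last operator equals $P^+W_{2k}-(P^+W_k)^2$, and we compute its trace in the basis $z^n$, which is orthogonal for every $\|\cdot\|_c$. For $c>0$ we have $\|P^+W_c\psi\|_c\le\|\psi\|_{-c}$. So for the norm $\|\cdot\|_c$, the operator $P^+W_c$ is a contraction composed with $\operatorname{diag}(q^{c(2n+1)})$. It thus has norm at most $1$ and trace norm at most $1/(2\sinh(ct/2N))$. Taking $c=2k$ and $c=k$ gives the bound $\frac1{4\eta}+\frac1{2\eta}$.
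\end{proof}

\subsection*{Proof of Theorem \ref{T4}}
The first assertion follows from (\ref{size}). Suppose that $\Lambda\to\infty$. Pass to a subsequence along which $(\langle Z_k^2\rangle-\langle Z_k\rangle^2)/S_N$ converges, to $\tau$ say. The variance of $Y/\sqrt{S_N}$ then tends to $\frac12(1+\Re(e^{2i\alpha}\tau))$. Its $m$th cumulant is at most $C_m\Lambda^{1-m/4}$ in modulus, which tends to zero for $m\ge5$.

Janson's theorem \cite{Ja88} states that if the means and variances of a sequence of real random variables converge, and all cumulants of sufficiently high order tend to zero, then the sequence converges in law to a normal distribution. As $\alpha$ is arbitrary, the Cram\'er--Wold theorem shows that the limit is Gaussian.

Now fix $t$, and let $N\to\infty$ with $k/\sqrt N\to\infty$. By Theorem \ref{T2}, $S_N\sim\Sigma_N\ge c_t\min(k,N)$. Also $1/\eta=2\min(k,N)\max(1,k/N)/\kappa=o(S_N)$. So $\tau=0$ by (\ref{size}), and the limit is standard. If $k/N^{2/3}\to\infty$, then $|\langle Z_k\rangle|^2\le(N/kt)^2=o(\Sigma_N)$, and the last assertion follows.\hfill$\square$

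\end{document}
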